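\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short construction of Mack modes]{A short construction of Mack modes,\\ with the sharp growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mack modes are unstable sound waves trapped near the wall in a supersonic boundary layer. We construct them at large wave number by one change of unknowns, one contraction and the Reynolds stress identity. This replaces the inner-outer gluing iteration of Masmoudi, Wang, Wu and Zhang. The argument also shows that their main theorem is false as printed and needs two corrections. Their hypothesis $J\neq0$ must be replaced by the sign condition $(\rho_0U_B')'<0$ at the critical layer, and the factor $\al^{-3}$ in the imaginary part of the phase speed must be $\al^{-2}$. We prove the corrected theorem for the same class of flows, with explicit constants, and we prove that both corrections are necessary.
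\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical background}
At low speed, transition in a boundary layer often begins with viscous Tollmien--Schlichting waves, which were constructed rigorously by Grenier, Guo and Nguyen \cite{GGN}. At high speed an inviscid mechanism takes over. The flow near the wall can be supersonic relative to a wave, and sound is then trapped between the wall and the sonic line. Mack found the resulting family of modes numerically, see \cite{Mack}. For their formal asymptotics at large Mach number we refer to \cite{CH,SB}.

A trapped wave exchanges momentum with the basic flow at the critical layer, where the two move at the same speed. Lees and Lin \cite{LL} showed that this exchange is governed by the derivative of the product of density and vorticity. The same mechanism drives the instability of Miles \cite{Miles}. Formal analysis shows that the sign of such a gradient decides whether trapped waves grow in shallow water \cite{Bal,RG,WGM} and in discs \cite{TL}; see also \cite{PL} for supersonic jets. The criterion proved below is the one these works lead one to expect.

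On the rigorous side, B\"uhler, Shatah, Walsh and Zeng \cite{BSWZ} proved the Miles criterion, and Li \cite{Li} extended it to compressible flows without a sonic line. Long waves in compressible shear layers are treated in \cite{WWWZ}. The closest work is that of Masmoudi, Wang, Wu and Zhang \cite{MWWZ}, which is the only mathematical treatment of Mack modes known to us. We use their setting, their pressure equation and, as they do, the Langer transformation. We use none of their estimates.

\subsection{Problem and main results}
Let $\gamma=1.4$ and let $M_a>1$ be the Mach number. The basic flow in the half-plane $Y>0$ has velocity $(U_B(Y),0)$, and its temperature and density are
\[
T_0=1+\tfrac12(\gamma-1)M_a^2(1-U_B^2),\qquad \rho_0=T_0^{-1}.
\]
As in \cite{MWWZ}, we assume that for some $\eta_0>0$,
\begin{equation}\label{structure}
U_B(0)=0,\qquad U_B'>0\ \text{ on }[0,\infty),\qquad
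\sup_{Y\ge0}\big|e^{\eta_0Y}\partial_Y^j(U_B-1)\big|<\infty,\quad j=0,1,2,3.
\end{equation}
A disturbance $(\varrho,U,V,T,P)(Y)e^{i\al(X-ct)}$ of the density, velocity, temperature and pressure solves the linearized non-isentropic Euler equations if
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&i\al(U_B-c)\varrho+i\al\rho_0U+(\rho_0V)'=0,\\
&i\al(U_B-c)\rho_0U+\rho_0U_B'V+i\al\gamma^{-1}M_a^{-2}P=0,\\
&i\al(U_B-c)\rho_0V+\gamma^{-1}M_a^{-2}P'=0,\\
&i\al(U_B-c)\rho_0T+\rho_0T_0'V=\gamma^{-1}(\gamma-1)i\al(U_B-c)P,\\
&P=T_0\varrho+\rho_0T,\\
&V(0)=0,\qquad (\varrho,U,V,T)(\infty)=0.
\end{aligned}
\right.
\end{equation}
We call $(\al,c)$ an \emph{unstable mode} if $\al>0$, $c=c_r+ic_i$ with $c_i>0$, and \eqref{euler} has a nonzero solution
\[
(\varrho,U,V,T,P)\in L^\infty(\mathbb R_+)\times W^{1,\infty}(\mathbb R_+)^2\times L^\infty(\mathbb R_+)\times W^{2,\infty}(\mathbb R_+).
\]
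The phase speed $c_r$ is fixed in the interval
\[
\cI=\Big\{c_r:\ \max\big(1-M_a^{-1},\,T_0(0)^{1/2}M_a^{-1}\big)<c_r<1\Big\}.
\]
We introduce the relative Mach number $m$ and the related functions
\[
a=M_aT_0^{-1/2},\qquad m=a(U_B-c),\qquad m_r=a(U_B-c_r),\qquad F=1-m^2,\qquad F_r=1-m_r^2 .
\]
For $c_r\in\cI$ we have $m_r(0)<-1$, $0<m_r(\infty)<1$ and
\begin{equation}\label{monotone}
m_r'=aU_B'T_0^{-1}\big(1+\tfrac12(\gamma-1)M_a^2(1-c_rU_B)\big)>0 .
\end{equation}
Hence there are unique points $0<Y_0<Y_c$ with $m_r(Y_0)=-1$ (the turning point) and $m_r(Y_c)=0$ (the critical layer). The function $F_r$ has the sign of $Y-Y_0$, and $F_r'(Y_0)>0$, $F_r(Y_c)=1$, $F_r(\infty)>0$. We define three positive constants
\[
L=\int_0^{Y_0}|F_r|^{1/2}dY,\qquad W=\int_{Y_0}^{Y_c}F_r^{1/2}dY,\qquad
N=\int_0^{Y_0}\frac{a^2(c_r-U_B)}{|F_r|^{1/2}}\,dY,
\]
and the Lees--Lin coefficient
\[
\beta=\beta(c_r)=\frac{(\rho_0U_B')'}{\rho_0U_B'}(Y_c).
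\]

\begin{theorem}[General monotone flow]\label{thm:main}
Assume \eqref{structure}, and let $c_r\in\cI$ with $\beta(c_r)<0$. Then for every large integer $k$ there is an unstable mode $(\al_k,c_r+ic_{i,k})$, and as $k\to\infty$,
\begin{equation}\label{asymp}
L\al_k=\Big(k+\frac14\Big)\pi+o(1),\qquad
c_{i,k}=\Big(\frac{\pi|\beta|}{4N}+o(1)\Big)\al_k^{-2}e^{-2W\al_k}.
\end{equation}
In particular, $\frac32\pi<2L(\al_{k+1}-\al_k)<\frac52\pi$ for all large $k$.
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem 1.1 of \cite{MWWZ} concerns those $c_r\in\cI$ at which a certain integral $J(c_r;M_a)$ over $[0,Y_0]$ is nonzero; see Appendix \ref{app}. It asserts that there is a sequence of unstable modes with $\frac32\pi<C_1(\al_{k+1}-\al_k)<\frac52\pi$ and $c_{i,k}\sim\al_k^{-3}e^{-C\al_k}$, where $C_1,C>0$ do not depend on $k$.

Theorem \ref{thm:main} gives the same regularity and spacing for the same profiles and Mach numbers, with no condition on $J$. However, it assumes $\beta<0$, and it gives $c_{i,k}=\al_k^{-3}e^{-(2W+o(1))\al_k}$, where the $o(1)$ cannot be dropped. So we do not prove the printed statement. The next theorem shows that it is false, and that both changes are forced.
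\end{remark}

\begin{theorem}[Sharpness]\label{thm:sharp}
Assume \eqref{structure} and let $c_r\in\cI$. Along any sequence of unstable modes $(\al,c_r+ic_i)$ with $\al\to\infty$,
\begin{equation}\label{necessary}
c_i=-\frac{\pi\beta}{4N}\,\al^{-2}e^{-2W\al}(1+o(1))+O(e^{-\al^2}).
\end{equation}
Thus no such sequence exists if $\beta>0$, and $c_i=O(e^{-\al^2})$ if $\beta=0$. In no case can $c_i\sim\al^{-3}e^{-C\al}$ hold with a constant $C$.
\end{theorem}

Appendix \ref{app} gives a profile with $J\ne0$ and $\beta>0$. On the other hand, every profile has phase speeds with $\beta<0$. This recovers the applications in \cite{MWWZ} to analytic flows and to the Blasius flow, with the corrected rate, and without assuming analyticity or $M_a\geq3$.

\begin{theorem}[Unstable phase speeds; Blasius flow]\label{thm:blasius}
Assume \eqref{structure} and $M_a>\sqrt5/2$. Then Theorem \ref{thm:main} applies to an open set of $c_r$ which accumulates at $1$. For the Blasius profile this set contains an interval $(c_*,1)$.
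\end{theorem}

\subsection{Notations}
A prime denotes $\partial_Y$ and a bar denotes complex conjugation. The constants in $\lesssim$ and $O(\cdot)$ depend only on $U_B$, $M_a$ and $c_r$, and $x\sim y$ means $x\lesssim y\lesssim x$. We take $\al\ge\al_0$, with $\al_0$ large in terms of the same data. The symbol $o(1)$ refers to $\al\to\infty$ and is uniform in $c_i$. We put
\[
\delta=\tfrac13(Y_c-Y_0),\qquad w(Y)=\int_0^Y\max(F_r,0)^{1/2}dy,\qquad
\mathbb H=\{(\al,c_i):\ \al\ge\al_0,\ 0<c_i\le\al^{-7/4}\}.
\]

\section{Main ideas and sketch of proof}

\subsection{The equation of the pressure}
For $c_i>0$, the second to fifth equations of \eqref{euler} are equivalent to
\begin{gather*}
V=\frac{i(U_B-c)P'}{\gamma\al m^2},\qquad
U=\frac{iU_B'V}{\al(U_B-c)}-\frac{(U_B-c)P}{\gamma m^2},\\
T=\frac{\gamma-1}{\gamma}T_0P+\frac{iT_0'V}{\al(U_B-c)},\qquad
\varrho=\frac{P}{T_0}-\frac{T}{T_0^2}.
\end{gather*}
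The first equation then reads $V'+i\al U+i\al\gamma^{-1}(U_B-c)P=0$, which is the same as $\big(V/(U_B-c)\big)'=i\al\gamma^{-1}(m^{-2}-1)P$. So \eqref{euler} is equivalent to
\begin{equation}\label{pressure}
(m^{-2}P')'=\al^2(m^{-2}-1)P,\qquad P'(0)=0,\qquad (P,P')(\infty)=0 .
\end{equation}
Since $|U_B-c|\ge c_i$, a solution of \eqref{pressure} lies in $W^{2,\infty}$, and the formulas above give the required regularity of $\varrho,U,V,T$.

\subsection{A system for the velocity}
We define $(\psi,\vp)$ by
\begin{equation}\label{unknowns}
P=m\psi-\al^{-1}m'\vp,\qquad P'=\al m\vp .
\end{equation}
For fixed $(\al,c)$ this change of unknowns is bounded and has a bounded inverse. The equation in \eqref{pressure} becomes $\vp'=\al\psi-\al mP$. Differentiating the first relation in \eqref{unknowns} then gives $\psi'=\al\vp-m'P+m''\vp/(\al m)$. Eliminating $P$, we obtain the equivalent system
\begin{equation}\label{system}
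\psi'=\al\vp-s\psi+\al^{-1}q\vp,\qquad \vp'=\al F\psi+s\vp ,
\end{equation}
where
\begin{equation}\label{coeff}
s=mm',\qquad q=\frac{m''}{m}+(m')^2=\frac{b}{U_B-c}+\frac{a''}{a}+(m')^2,\qquad b=\frac{(\rho_0U_B')'}{\rho_0}.
\end{equation}
Therefore \emph{$(\al,c)$ is an unstable mode if and only if \eqref{system} has a nonzero solution which tends to zero at infinity and satisfies $\vp(0)=0$.}

For $c_i\le1$ the functions $F,s,s',b,b'$ are uniformly bounded. Also $b(Y_c)=\beta U_B'(Y_c)$. By the product rule, every solution of \eqref{system} satisfies
\begin{equation}\label{stress}
(\bar\psi\vp)'=\al F|\psi|^2+(\al+\al^{-1}\bar q)|\vp|^2+2i(\Im s)\,\bar\psi\vp .
\end{equation}

\subsection{Sketch of the proof}
The function $\vp$ is a multiple of $T_0^{-1/2}V$, and $\psi$ would be a multiple of $U$ if $T_0$ were constant. This choice is suggested by uniform shear, where the streamwise velocity solves an equation with no critical layer \cite{NGG}.

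The system \eqref{system} is regular at the turning point. Its only singularity is a simple pole, and that pole carries the small factor $\al^{-1}$. After we subtract a logarithm, \eqref{system} is a small perturbation of $f''=\al^2F_rf$ on the whole half-line. One contraction then gives the decaying solution, and no gluing is needed.

This determines the solution only up to a relative error $\al^{-1/4}$, whereas $c_i$ is exponentially small. The gap is closed by the imaginary part of \eqref{stress}, which is a form of the classical Reynolds stress identity \cite{LL}. It writes $\Im(\bar\psi\vp)(0)$ as a term of size $\al c_i$ plus a term of size $\al^{-1}|\vp(Y_c)|^2$, and the leading approximation is enough to evaluate each of them. This is the momentum balance used formally in \cite{Miles,WGM}. The modes are then found by the intermediate value theorem in two variables.

\subsection{Organization}
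Section \ref{sec:solution} constructs the decaying solution and Section \ref{sec:boundary} computes its boundary value. The three theorems are proved in Section \ref{sec:dispersion}. Appendix \ref{app} completes the comparison with \cite{MWWZ} and is not used in the proofs.

\section{The hyperbolic-elliptic mixed type system}\label{sec:solution}

\subsection{Langer transformation and Airy function}
We use the following standard facts \cite[\S\S9.2, 9.7]{NIST}. The Airy functions solve $f''=xf$, and $\Ai\Bi'-\Ai'\Bi=1/\pi$. For real $x$ and $j=0,1$, with $x_+=\max(x,0)$,
\[
e^{\frac23x_+^{3/2}}|\Ai^{(j)}(x)|+e^{-\frac23x_+^{3/2}}|\Bi^{(j)}(x)|\lesssim(1+|x|)^{(2j-1)/4}.
\]
As $x\to+\infty$, with $\zeta=\frac23x^{3/2}$,
\begin{gather*}
\Ai(-x)=\frac{\cos(\zeta-\frac\pi4)+o(1)}{\sqrt\pi\,x^{1/4}},\qquad
\Ai'(-x)=\frac{x^{1/4}}{\sqrt\pi}\big(\sin(\zeta-\tfrac\pi4)+o(1)\big),\\
\Ai'(x)=-\frac{x^{1/4}e^{-\zeta}}{2\sqrt\pi}(1+o(1)).
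\end{gather*}

The Langer variable $\eta$ (see \cite[Chapter 11]{Olver}) has the sign of $Y-Y_0$ and is defined by $\frac23|\eta|^{3/2}=\big|\int_{Y_0}^Y|F_r|^{1/2}dy\big|$. Thus $\eta(\eta')^2=F_r$. Put $E=(\eta')^{-1/2}$ and $Q=E''/E$.

The functions $E^{-1}$, $E'/E$ and $Q$ are bounded. Indeed, $F_r=(Y-Y_0)f_0$ with $f_0>0$ in $W^{2,\infty}_{loc}$, and so
\[
\eta=(Y-Y_0)f_1,\qquad f_1=\Big(\frac32\int_0^1\sqrt{t\,f_0(Y_0+t(Y-Y_0))}\,dt\Big)^{2/3}.
\]
Hence $E=(f_1/f_0)^{1/4}$ is positive and belongs to $W^{2,\infty}_{loc}([0,\infty))$. For $Y\ge Y_c$ the bounds follow from $E=(\frac32w)^{1/6}F_r^{-1/4}$.

We define
\[
A=2\sqrt\pi\,\al^{1/6}E\Ai(\al^{2/3}\eta),\qquad B=\tfrac12\sqrt\pi\,\al^{1/6}E\Bi(\al^{2/3}\eta).
\]
Since $E^2\eta'=1$, both functions solve $f''=(\al^2F_r+Q)f$. So the column vectors $\bA=(A,A'/\al)$ and $\bB=(B,B'/\al)$ solve
\[
Z'=\mathcal MZ,\qquad \mathcal M=\begin{pmatrix}0&\al\\ \al F_r+Q/\al&0\end{pmatrix},
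\]
and $\det(\bA,\bB)=1$. We have $E|\eta|^{-1/4}=|F_r|^{-1/4}$ and
\[
A'/\al=2\sqrt\pi\,\al^{-1/6}E^{-1}\Ai'(\al^{2/3}\eta)+O(|A|/\al),
\]
and similarly for $B$. The bounds on the Airy functions therefore give, for all $Y\geq0$,
\begin{equation}\label{airybounds}
e^{\al w}|\bA|+e^{-\al w}|\bB|\lesssim\al^{1/6},\qquad |A|\lesssim|F_r|^{-1/4}e^{-\al w},\qquad |A'|/\al\lesssim e^{-\al w}.
\end{equation}
Let $\Theta(Y)=\al\int_Y^{Y_0}|F_r|^{1/2}dy-\frac\pi4$. The asymptotic formulas give, locally uniformly on $[0,Y_0)$,
\begin{equation}\label{airyosc}
A=2|F_r|^{-1/4}\cos\Theta+o(1),\qquad A'/\al=2|F_r|^{1/4}\sin\Theta+o(1),
\end{equation}
and at the critical layer
\begin{equation}\label{airycrit}
A'(Y_c)/\al=-e^{-W\al}(1+o(1)).
\end{equation}

\subsection{Removing the singularity}
We absorb the pole of $q$ into the unknown. This is the device of quasi-derivatives for singular Sturm--Liouville problems \cite{AEZ}, localized here at the scale $1/\al$. Let
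\[
g=\beta\log\frac{U_B-c}{U_B-c-i/\al}=i\beta\int_0^{1/\al}\frac{dt}{U_B-c-it},\qquad
\ell=\log\Big(1+\frac1{\al|U_B-c|}\Big).
\]
Since $c_i>0$, we have $|U_B-c-it|\ge(|U_B-c|+t)/\sqrt2$ for $t\ge0$. Hence $|g|\lesssim\ell$. Since $|U_B-c|\gtrsim\min(1,|Y-Y_c|)$, we also have, uniformly in $c_i$,
\begin{equation}\label{ell}
\ell\lesssim\al^{-1}\ \text{ for }|Y-Y_c|\ge\delta,\qquad \int_{|Y-Y_c|\le\delta}(\ell+\ell^2)\,dY\lesssim\al^{-1}\log\al .
\end{equation}

\begin{lemma}\label{lem:change}
Let $(\al,c_i)\in\mathbb H$. The invertible substitution
\begin{equation}\label{Z}
Z_1=\psi-\al^{-1}g\vp,\qquad Z_2=\vp-\al^{-1}sZ_1
\end{equation}
turns \eqref{system} into $Z'=(\mathcal M+R)Z$, where the matrix $R$ satisfies
\begin{equation}\label{R}
\sup_{Y\ge0}\int_0^\infty e^{-|Y-y|}|R(y)|\,dy\lesssim\al^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{Z} and using \eqref{system}, we find
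\begin{align*}
Z_1'&=\al Z_2+r,\qquad\text{where}\quad r=\al^{-1}(q-g'-2sg)\vp-gF\psi,\\
Z_2'&=\al FZ_1+gF\vp+\al^{-1}\big((s^2-s')Z_1-sr\big).
\end{align*}
By \eqref{coeff},
\[
q-g'=\frac{b-\beta U_B'}{U_B-c}+\frac{\beta U_B'}{U_B-c-i/\al}+O(1).
\]
The first fraction is bounded, because its numerator is bounded, Lipschitz and zero at $Y_c$. The second is $O\big(\al/(1+\al|U_B-c|)\big)$, and this is $O(\al\ell)$ because $\frac1{1+x}\le\log(1+\frac1x)$. Moreover $|\vp|\lesssim|Z|$, $|\psi|\lesssim(1+\ell)|Z|$ and $\al|F-F_r|\lesssim\al c_i\le\al^{-3/4}$. Hence $|R|\lesssim\al^{-3/4}+\ell+\ell^2$, and \eqref{R} follows from \eqref{ell}.
\end{proof}

\subsection{The decaying solution}
We use the weight $\omega(Y)=e^{Y-\al w(Y)}$. For $\al_0$ large we have $\al w'\ge2$ on $[Y_c,\infty)$, so $\al(w(y)-w(Y))\ge2(y-Y-Y_c)$ whenever $y\ge Y\geq 0$. It follows that for all $y,Y\ge0$,
\begin{equation}\label{weight}
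\omega(Y)\lesssim e^{-Y},\qquad e^{-\al|w(Y)-w(y)|}\,\omega(y)\lesssim e^{-|Y-y|}\,\omega(Y).
\end{equation}
(For $y\le Y$ the two sides of the second bound are equal.)

\begin{proposition}\label{prop:solution}
For $(\al,c_i)\in\mathbb H$, the system \eqref{system} has a nonzero solution with
\begin{equation}\label{approx}
|\psi-A|\lesssim(\al^{-1/4}+\al^{-1}\ell)\,\omega,\qquad |\vp-A'/\al|\lesssim\al^{-1/4}\omega .
\end{equation}
Its value at $Y=0$ is continuous in $(\al,c_i)$. Every solution of \eqref{system} which tends to zero at infinity is a multiple of it.
\end{proposition}

\begin{proof}
On continuous functions with the norm $\|Z\|=\sup|Z|/\omega$, consider the operator
\[
\mathcal KZ(Y)=\bA(Y)\int_0^Y\det(RZ,\bB)\,dy-\bB(Y)\int_Y^\infty\det(\bA,RZ)\,dy .
\]
Since $\det(\bA,\bB)=1$, we have $(\mathcal KZ)'=\mathcal M\mathcal KZ+RZ$. By \eqref{airybounds}, \eqref{weight} and \eqref{R},
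\[
|\mathcal KZ(Y)|\lesssim\al^{1/3}\|Z\|\int_0^\infty e^{-\al|w(Y)-w(y)|}\omega(y)|R(y)|\,dy\lesssim\al^{-5/12}\|Z\|\,\omega(Y).
\]
Also $\|\bA\|\lesssim\al^{1/6}$. So $Z=\sum_{j\ge0}\mathcal K^j\bA$ converges, solves $Z'=(\mathcal M+R)Z$, and satisfies $\|Z-\bA\|\lesssim\al^{-1/4}$.

The formula $\vp=Z_2+sZ_1/\al$ gives the second bound in \eqref{approx}, and then $|\vp|\lesssim\omega$ by \eqref{airybounds}. The formula $\psi=Z_1+g\vp/\al$ gives the first bound. By \eqref{airyosc}, the solution does not vanish at $Y=0$.

For $(\al,c_i)$ in a compact subset of $\mathbb H$, the matrix $R$ is bounded and depends continuously on $(\al,c_i)$. By induction and dominated convergence, $\mathcal K^j\bA(Y)$ is continuous in $(\al,c_i)$ for each $j$ and $Y$. The series converges uniformly on such subsets, which proves the continuity.

Finally, the matrix of \eqref{system} has trace zero, so the determinant of two solutions is constant. It is zero if both solutions tend to zero at infinity.
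\end{proof}

\section{Asymptotic expansion of boundary value}\label{sec:boundary}

Let $(\psi,\vp)$ be the solution in Proposition \ref{prop:solution}, and put
\[
D(\al,c_i)=\overline{\psi(0)}\,\vp(0).
\]
By \eqref{approx}, \eqref{ell} and \eqref{airyosc},
\begin{equation}\label{wall}
\begin{split}
\psi(0)&=2|F_r(0)|^{-1/4}\cos\big(L\al-\tfrac\pi4\big)+o(1),\\
\vp(0)&=2|F_r(0)|^{1/4}\sin\big(L\al-\tfrac\pi4\big)+o(1).
\end{split}
\end{equation}
This is all we need for $\Re D$. The imaginary part is computed from \eqref{stress}.

\begin{proposition}\label{prop:imag}
For $(\al,c_i)\in\mathbb H$,
\begin{equation}\label{ImD}
\Im D=4N\al c_i\,(1+o(1))+\pi\beta\al^{-1}e^{-2W\al}(1+o(1))+O(e^{-\al^2}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{airybounds}, \eqref{ell}, \eqref{weight} and \eqref{approx}, the functions $A,\psi,\vp$ are uniformly bounded in $L^2(\mathbb R_+)$, and $\|\psi-A\|_{L^2}=o(1)$. From the definitions,
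\[
\Im F=2c_ia^2(U_B-c_r),\qquad \Im q=\frac{c_ib}{|U_B-c|^2}+O(c_i),\qquad \Im s=O(c_i).
\]
Integrating the imaginary part of \eqref{stress} over $\mathbb R_+$, we obtain
\begin{equation}\label{balance}
\Im D=2\al c_iI_1+\al^{-1}I_2+O(c_i),
\end{equation}
where
\[
I_1=\int_0^\infty a^2(c_r-U_B)|\psi|^2dY,\qquad I_2=\int_0^\infty\frac{c_i\,b\,|\vp|^2}{|U_B-c|^2}\,dY.
\]

\underline{Estimate of $I_1$.} We may replace $|\psi|^2$ by $A^2$ at the cost of $o(1)$. By \eqref{airybounds}, $A^2\lesssim|F_r|^{-1/2}e^{-2w}$, which is integrable, and $A^2\to0$ for $Y>Y_0$. By \eqref{airyosc}, $A^2=2|F_r|^{-1/2}(1+\cos2\Theta)+o(1)$ for $Y<Y_0$. Dominated convergence and the Riemann--Lebesgue lemma give
\[
I_1=2N+o(1).
\]

\underline{Estimate of $I_2$.} Let $\Omega=[Y_c-\delta,Y_c+\delta]$. The complement of $\Omega$ contributes $O(c_i)$. On $\Omega$ we write the integrand as $pH$, with
\[
p=\frac{c_iU_B'}{(U_B-c_r)^2+c_i^2},\qquad H=\frac{b|\vp|^2}{U_B'} .
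\]
Taking $U_B$ as the variable of integration, we find
\[
\int_\Omega p\,dY=\pi+O(c_i),\qquad \int_\Omega|Y-Y_c|\,p\,dY\lesssim c_i|\log c_i| .
\]
On $\Omega$ we have $|A|+|\vp|\lesssim\omega$ and $\ell\lesssim|\log c_i|$. So \eqref{system} and \eqref{approx} give $|\vp'|\lesssim\al|\log c_i|\,\omega$. Since $w\ge w(Y_c-\delta)>0$ on $\Omega$, the weight $\omega$ is exponentially small there, and
\[
|H|\lesssim1,\qquad |H'|\lesssim\al|\log c_i|\,\omega^2\lesssim\al^{-4}|\log c_i| .
\]
Therefore
\[
I_2=\pi H(Y_c)+O\big(c_i+\al^{-4}c_i|\log c_i|^2\big).
\]
The term $\al^{-4}c_i|\log c_i|^2$ is at most $c_i$ if $c_i\ge e^{-\al^2}$. Otherwise it is at most $e^{-\al^2}$, because $x|\log x|^2$ increases near $0$. Finally, \eqref{airycrit} and \eqref{approx} give
\[
H(Y_c)=\beta|\vp(Y_c)|^2=\beta e^{-2W\al}(1+o(1)).
\]
Inserting these estimates into \eqref{balance} proves \eqref{ImD}.
\end{proof}

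\section{The dispersion relation}\label{sec:dispersion}

\subsection{Proof of Theorem \ref{thm:main}}
We use the Poincar\'e--Miranda theorem \cite{Kulpa}: a continuous map $(f_1,f_2)$ from a closed rectangle to $\mathbb R^2$ has a zero if $f_1<0$ on the left side, $f_1>0$ on the right side, $f_2<0$ on the bottom and $f_2>0$ on the top.

Let $\beta<0$ and let $k$ be large. For $(t,\sigma)\in[-\frac\pi4,\frac\pi4]\times[\frac12,2]$, define $(\al,c_i)\in\mathbb H$ by
\[
L\al=\Big(k+\frac14\Big)\pi+t,\qquad c_i=\sigma\,\frac{\pi|\beta|}{4N}\,\al^{-2}e^{-2W\al}.
\]
Then $D$ is continuous in $(t,\sigma)$. By \eqref{wall} and \eqref{ImD}, uniformly on the rectangle as $k\to\infty$,
\[
\Re D=2\sin2t+o(1),\qquad \Im D=\pi|\beta|\al^{-1}e^{-2W\al}\big(\sigma-1+o(1)\big).
\]
So $D$ has a zero $(t_k,\sigma_k)$, and the same formulas show that $t_k\to0$ and $\sigma_k\to1$. By \eqref{wall}, $\psi(0)\ne0$ on the rectangle. Hence $\vp(0)=0$ at this zero, which is therefore an unstable mode satisfying \eqref{asymp}. \qed

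\subsection{Proof of Theorem \ref{thm:sharp}}
We first show that no unstable mode is lost by working in $\mathbb H$.

\begin{lemma}\label{lem:apriori}
If $(\al,c_r+ic_i)$ is an unstable mode and $\al$ is large, then $c_i\le\al^{-7/4}$.
\end{lemma}

\begin{proof}
Let $P$ be a nonzero solution of \eqref{pressure}, and let $(\psi,\vp)$ be given by \eqref{unknowns}. Put $\mathcal P=|P'|^2+\al^2|P|^2$ and $\cE=|\psi|^2+|\vp|^2$. Then
\begin{equation}\label{energy}
(m^{-2}\bar PP')'=m^{-2}\mathcal P-\al^2|P|^2,
\end{equation}
and $m^{-2}\bar PP'$ vanishes at $0$ and at infinity. If $c_i\ge1$, then $\Re m^{-2}\le0$, and the real part of \eqref{energy} forces $P=0$.

Suppose now that $\al^{-7/4}<c_i<1$, so that $|q|\lesssim\al^{7/4}$. Let $h=-\Re(\bar\psi\vp)$. On $[Y_c-2\delta,\infty)$ we have $\Re F\ge F_r\gtrsim1$. So the real part of \eqref{stress} gives, on this interval,
\[
-h'\ge\mu\al\cE\ge\mu\al h
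\]
with a constant $\mu>0$. Since $h(\infty)=0$, it follows that for $Y\in S=[Y_c-2\delta,Y_c-\delta]$,
\begin{equation}\label{decay}
\mu\al\int_{Y_c}^\infty\cE\,dy\le h(Y_c)\le e^{-\mu\delta\al}h(Y)\le e^{-\mu\delta\al}\cE(Y).
\end{equation}
On the other hand, the imaginary part of \eqref{energy} gives
\[
\int_0^{Y_c}\frac{(c_r-U_B)\,\mathcal P}{a^2|U_B-c|^4}\,dY=\int_{Y_c}^\infty\frac{(U_B-c_r)\,\mathcal P}{a^2|U_B-c|^4}\,dY .
\]
By \eqref{unknowns}, $\mathcal P\lesssim\al^2\cE$ everywhere and $\mathcal P\gtrsim\al^2\cE$ on $S$. With \eqref{decay} we obtain
\[
\int_S\cE\,dY\lesssim c_i^{-4}\int_{Y_c}^\infty\cE\,dY\lesssim\al^{6}e^{-\mu\delta\al}\int_S\cE\,dY .
\]
For large $\al$ this forces $\cE=0$ on $S$, so the solution is zero. This is a contradiction.
\end{proof}

By Lemma \ref{lem:apriori}, an unstable mode with large $\al$ has $(\al,c_i)\in\mathbb H$. By the last assertion of Proposition \ref{prop:solution}, it satisfies $D(\al,c_i)=0$. Then \eqref{ImD} gives \eqref{necessary}.

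If $\beta>0$, the right side of \eqref{necessary} is eventually negative, which is impossible. If $\beta=0$, it is $O(e^{-\al^2})$. If $\beta<0$, the relation $c_i\sim\al^{-3}e^{-C\al}$ would give $\al e^{(C-2W)\al}\sim1$, whereas this quantity tends to $0$ or to $\infty$. \qed

\subsection{Proof of Theorem \ref{thm:blasius}}
Since $T_0(0)=1+M_a^2/5$, the interval $\cI$ is nonempty exactly when $M_a>\sqrt5/2$. The function $\rho_0U_B'$ is positive, $C^1$ and tends to zero at infinity. So its derivative is negative on an unbounded open set, whose image under $U_B$ is open and accumulates at $1$.

For the Blasius profile, $U_B=f'$ with $2f'''+ff''=0$. Since $f(Y)\to\infty$,
\[
\frac{(\rho_0U_B')'}{\rho_0U_B'}=-\frac f2+\frac{(\gamma-1)M_a^2U_BU_B'}{T_0}\longrightarrow-\infty\qquad\text{as }Y\to\infty .
\]
Hence $\beta(c_r)<0$ for all $c_r$ close to $1$. \qed

\appendix

\section{Comparison with the original statement}\label{app}

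The hypothesis in \cite[Theorem 1.1]{MWWZ} is that $1-M_a^{-1}<c_r<1$, $c_r\ge T_0(0)^{1/2}M_a^{-1}$ and
\[
J(c_r;M_a)=\int_0^{Y_0}|F_r|^{-1/2}\Big(\frac{m_r''}{m_r}-\frac{2(m_r')^2}{m_r^2}-\frac34\frac{(\eta'')^2}{(\eta')^2}-\frac{\eta'''}{2\eta'}\Big)dY\neq0 .
\]
At $c_r=T_0(0)^{1/2}M_a^{-1}$ we have $Y_0=0$ and $J=0$, so this hypothesis implies $c_r\in\cI$.

\subsection{A flow with $J\neq0$ and no unstable mode of large wave number at speed $c_r$}
Fix $M_a>\sqrt5/2$ and $c_r\in\cI$. We can write $m_r=G(U_B)$, where $G$ is a smooth function on $[0,1]$ which does not depend on the profile. We have $G(0)<-1$ and $G(c_r)=0$, and $G'>0$ by \eqref{monotone}. Put $Y_0=G(0)^2-1$ and define $U_B$ on $[0,Y_0+\frac12]$ by
\[
G(U_B(Y))=-(1+Y_0-Y)^{1/2}.
\]
Then $U_B(0)=0$, and $U_B'>0$, $U_B<c_r$ on this interval. Extend $U_B$ to a smooth profile which satisfies \eqref{structure} and is affine near the point $Y_c$ where it equals $c_r$.

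On $[0,Y_0]$ we have $F_r=\eta=Y-Y_0$. Hence
\[
J=-\frac34\int_0^{Y_0}\frac{dY}{(Y_0-Y)^{1/2}(1+Y_0-Y)^2}<0,\qquad
\beta=\frac{(\gamma-1)M_a^2c_rU_B'(Y_c)}{T_0(Y_c)}>0 .
\]
By Theorem \ref{thm:sharp}, this flow has no unstable mode with phase speed $c_r$ and large $\al$, whatever the size of $c_i$.

\subsection{The origin of the two discrepancies}
In this subsection $A$, $B$, $\bar M$, $\kappa$ and $\bar\chi_1$ have their meaning in the arXiv version of \cite{MWWZ}. There the sign of $c_i$ alternates from one mode to the next, so that half of the modes are unstable regardless of $\beta$. The alternating term in the dispersion relation has the coefficient $1+C_{P,1}$, where
\[
C_{P,1}=\kappa^{-1}\pi\int\bar M^{-2}\bar\chi_1'\,AB'\,dY
\]
and the cut-off $\bar\chi_1$ goes from $1$ to $0$ inside the supersonic region. At the end of the proof of their Lemma 6.9, this contribution is computed as $2C_{P,1}$, but the factor $2$ is missing from the conclusion. Their Wronskian formula gives $2AB'=(AB)'+\kappa\pi^{-1}\bar M^2$, and an integration by parts then yields $1+2C_{P,1}=O(\al^{-1})$. So the alternating term cancels to leading order once the factor is restored.

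As for the rate, their constant $C$ is $w(\mathring Y)$. The point $\mathring Y$ is chosen at the end of their Appendix A from an upper and a lower bound with different exponents, so it may depend on $\al$. That argument does not determine the power of $\al$.

\begin{thebibliography}{99}

\bibitem{AEZ} F. V. Atkinson, W. N. Everitt and A. Zettl, Regularization of a Sturm--Liouville problem with an interior singularity using quasi-derivatives, \emph{Differential Integral Equations} 1 (1988), 213--221.

\bibitem{Bal} N. J. Balmforth, Shear instability in shallow water, \emph{J. Fluid Mech.} 387 (1999), 97--127.

\bibitem{BSWZ} O. B\"uhler, J. Shatah, S. Walsh and C. Zeng, On the wind generation of water waves, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 827--878.

\bibitem{CH} S. Cowley and P. Hall, On the instability of hypersonic flow past a wedge, \emph{J. Fluid Mech.} 214 (1990), 17--42.

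\bibitem{GGN} E. Grenier, Y. Guo and T. Nguyen, Spectral instability of characteristic boundary layer flows, \emph{Duke Math. J.} 165 (2016), 3085--3146.

\bibitem{Kulpa} W. Kulpa, The Poincar\'e--Miranda theorem, \emph{Amer. Math. Monthly} 104 (1997), 545--550.

\bibitem{LL} L. Lees and C. C. Lin, \emph{Investigation of the stability of the laminar boundary layer in a compressible fluid}, NACA Technical Note 1115, 1946.

\bibitem{Li} T. Li, A compressible Miles instability for wind-wave generation in a neutral atmosphere, arXiv:2610.02628.

\bibitem{Mack} L. M. Mack, \emph{Boundary-layer linear stability theory}, AGARD Report 709, Part 3, 1984.

\bibitem{MWWZ} N. Masmoudi, Y. Wang, D. Wu and Z. Zhang, Mack modes in supersonic boundary layer, arXiv:2405.04853.

\bibitem{Miles} J. W. Miles, On the generation of surface waves by shear flows, \emph{J. Fluid Mech.} 3 (1957), 185--204.

\bibitem{NGG} R. Narayan, P. Goldreich and J. Goodman, Physics of modes in a differentially rotating system: analysis of the shearing sheet, \emph{Mon. Not. R. Astron. Soc.} 228 (1987), 1--41.

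\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PL} L. Parras and S. Le Diz\`es, Temporal instability modes of supersonic round jets, \emph{J. Fluid Mech.} 660 (2010), 173--196.

\bibitem{RG} X. Riedinger and A. D. Gilbert, Critical layer and radiative instabilities in shallow-water shear flows, \emph{J. Fluid Mech.} 751 (2014), 539--569.

\bibitem{TL} D. Tsang and D. Lai, Super-reflection in fluid discs: corotation amplifier, corotation resonance, Rossby waves, and overstable modes, arXiv:0710.2313.

\bibitem{WWWZ} Chao Wang, Y. Wang, W. Wu and Z. Zhang, Long-wave spectral instability of shear layers for the compressible Euler equations, arXiv:2608.15730.

\bibitem{WGM} Chen Wang, A. Gilbert and J. Mason, Critical-layer instability of shallow-water magnetohydrodynamic shear flows, \emph{J. Fluid Mech.} (2022), arXiv:2202.06272.

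\end{thebibliography}

\end{document}
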